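# Successor-Invariant FO on Graphs of Bounded Clique-Width

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the expressive power of successor-invariant first order logic, whose sentences may use a successor relation provided that their truth does not depend on its choice. We prove that this logic is no more expressive than plain first order logic on any class of graphs of bounded clique-width. In particular, this answers a question of Grange on bounded tree-width, which was open even for bounded path-width. The theorem also covers dense classes, such as cographs and trees with the ancestor relation. On the latter, the corresponding statement for order-invariant logic is false.

## 1. Introduction

A stored finite structure comes with an incidental order of its elements, and a query may use this order as long as the answer does not depend on it. For first order logic (FO), this leads to *order-invariant FO*, and to *successor-invariant FO* if only consecutive pairs are visible; see the survey [Sch13]. Gurevich showed that order-invariant FO is more expressive than FO on finite structures (see [Lib04]), and Rossman [Ros07] showed that successor-invariant FO already is. Their examples are complicated, so it is natural to ask on which classes these logics *collapse* to FO, i.e., define nothing new.

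Benedikt and Segoufin [BS09] proved that order-invariant FO collapses on strings and on trees given by the child relation. Collapse was later established for bounded tree-depth by Eickmeyer, Elberfeld and Harwath [EEH17], for hollow trees by Grange and Segoufin [GS20], and for bounded shrub-depth by Aoki [Aok26]. Grange [Gra21] proved that successor-invariant FO collapses on classes of bounded degree. For bounded tree-width, both logics are contained in monadic second order logic [BS09]. Grange [Gra21] asked whether they collapse there, and noted that this is open even for bounded path-width.

We settle this question for successor-invariant FO, under the much weaker assumption of bounded clique-width. By a *graph* we mean a non-empty finite structure over a fixed finite vocabulary of unary and binary relations, so colors and directed edges are allowed.

**Theorem 1.1.** *For every successor-invariant FO sentence $\varphi$ and every integer $k$, there is an FO sentence not using the successor relation that is equivalent to $\varphi$ on all graphs of clique-width at most $k$.*

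As in [BS09], we connect two graphs that FO cannot distinguish by a chain of intermediate graphs that agree on $\varphi$. In each step, the successor relation runs in parallel through many copies of one subgraph. It reveals information about this subgraph only near the first and the last copy. The vertices that we want to change are inserted in the middle, where an Ehrenfeucht–Fraïssé game can treat them independently of the two ends.

The main obstacle is that the two graphs may have unrelated decompositions. We distinguish two cases. If many subgraphs contain many mutually remote vertices, we enlarge these subgraphs and insert the whole rest of the graph at such vertices. Otherwise, every set in either decomposition is FO definable with boundedly many parameters. We can then rebuild the parts of one graph inside the other, one node of the decomposition at a time.

Theorem 1.1 does not extend to order-invariant FO, because of an example of Potthoff [Pot94] on trees with the ancestor relation. It follows that the two invariant logics differ on these trees (Corollary 6.5).

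Section 2 fixes the notation, and Section 3 proves a lemma on combining game strategies. Sections 4 and 5 provide the tools for the two cases, and Section 6 proves Theorem 1.1.

## 2. Preliminaries

For distinct vertices $u$ and $v$, the *edge type* $\chi(u,v)$ records which binary relations hold for $(u,v)$ and for $(v,u)$. Let $\Gamma$ be the finite set of edge types. A *labeled graph* is a graph with one positive integer label on each vertex. Labels are treated as unary relations, and the *label set* consists of the labels that actually occur.

### 2.1. Pieces and Clique-width

Let $X$ be a non-empty set of vertices of a graph $G$, which may be labeled. Two vertices $u,u'\in X$ are *$X$-twins* if they have the same label in $G$ (if any) and $\chi(u,w)=\chi(u',w)$ for all $w\notin X$. The *width* of $X$ is the number of classes of $X$-twins.

A *piece* of $G$ is a set $X$ with a labeling of its own in which equally labeled vertices are $X$-twins. We identify it with the subgraph induced by $X$ equipped with this labeling. The labeling is *canonical* if its classes are exactly the twin classes, numbered $1,2,\dots$. The following are immediate:

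- Edge types between two disjoint pieces depend only on labels.
- A piece of a piece of $G$ is a piece of $G$.
- If a piece $X$ is contained in a set $W$, then the canonical labeling of $W$ is constant on each label class of $X$.

Let $Y$ be a labeled graph with the same label set as a piece $X$. We obtain $G[X:=Y]$ by replacing $X$ with $Y$. A vertex of $Y$ inherits its edges to $G-X$, and its label in $G$, from the equally labeled vertices of $X$.

A *decomposition* of $G$ is a rooted tree whose inner nodes have two children and whose leaves are the vertices of $G$. We write $V_t$ for the set of leaves below a node $t$. The *width* of the decomposition is the largest width of a set $V_t$; this is the module-width of Rao [Rao08]. In a clique-width expression [CO00], vertices that share a label are treated alike by all later operations. Hence a graph of clique-width at most $k$ has a decomposition of width at most $k$. We use no other property of clique-width.

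### 2.2. First Order Properties

We write $A\equiv_s B$ if $A$ and $B$ satisfy the same FO sentences of quantifier rank at most $s$. This holds if and only if the duplicator wins the $s$-round Ehrenfeucht–Fraïssé game on $A$ and $B$. Over a fixed finite vocabulary, $\equiv_s$ has finitely many classes, and each is defined by a sentence of rank $s$ [Lib04].

For labeled sets $X_1,\dots,X_g$, let $(G,X_1,\dots,X_g)$ be the expansion of $G$ by a unary relation for each label class of each $X_i$. A set is *$d$-definable* if it is defined by a formula of rank at most $d$ with at most $d$ vertices as parameters. We use four standard facts.

**(F1)** If $X$ is a piece of $G$ and $X\equiv_s Y$, where $s\geq1$, then $(G,X)\equiv_s(G[X:=Y],Y)$. The duplicator simply copies the moves made outside the piece. Further unary relations may be present if they are included in the equivalence $X\equiv_sY$. This is automatic for relations that are constant on the label classes of $X$.

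**(F2)** If $(G,X)\equiv_s(G',X')$, $s\ge3$, and $X$ is a piece, then $X'$ is a piece and $X\equiv_sX'$.

**(F3)** For all $d,w,g,s$ there is $p$ with the following property. If $G\equiv_pG'$ and $X_1,\dots,X_g$ are $d$-definable canonically labeled pieces of $G$ of width at most $w$, then there are labeled sets $X'_i$ with $(G,X_1,\dots,X_g)\equiv_s(G',X'_1,\dots,X'_g)$. Indeed, the labeling of $X_i$ is definable with rank $d+1$ from $d+w$ parameters. Match the parameters in $G'$ and use the same formulas there.

**(F4)** If $X$ is $d$-definable in $G$ and $Z$ is a piece of $G$, then $X\cap Z$ is $d$-definable in $Z$. Indeed, by the argument for (F1), whether $z\in Z$ lies in $X$ depends only on the rank $d$ type in $Z$ of $z$ together with the parameters lying in $Z$.

### 2.3. Successor Invariance

A *successor relation* consists of the consecutive pairs of a list of all vertices. A sentence that may use it is *successor-invariant* if, on every graph, its truth is the same for all successor relations.

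For the rest of the paper, fix $k$, a successor-invariant sentence $\varphi$, and an upper bound $q\ge3$ on its rank. Set
$$r=2^{q+3},\qquad k_1=k|\Gamma|^k,\qquad K=kk_1 .$$
All labels will be taken from $\{1,\dots,K\}$. A number is *bounded* if it has an upper bound depending only on $\varphi$, $k$ and the vocabulary.

Write $G\sim H$ if $\varphi$ has the same truth value on $G$ and $H$. For labeled graphs with the same label set, write $X\approx Y$ if $G\sim G[X:=Y]$ for every graph $G$ containing a copy of $X$ as a piece. This is an equivalence relation.

**Lemma 2.1.** *The relation $\approx$ has a finite number $N$ of classes.*

*Proof.* Equip each labeled graph with a successor relation and mark its last vertex. Suppose that the expansions of $X$ and $Y$ are $\equiv_q$-equivalent. In both $G$ and $G[X:=Y]$, list the piece first and then the other vertices in one fixed order. Copying the moves outside the piece wins the $q$-round game on the resulting structures. Hence $X\approx Y$. ∎

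## 3. Combining Strategies

We will twice let the duplicator follow an auxiliary strategy inside a zone and copy the moves outside it, with a safety margin that halves in each round. This is a standard locality technique; Ganian et al. [GHK+15, Theorem 3.1] use it in this form on interval graphs. In the next lemma, edge types take the successor relation into account.

**Lemma 3.1.** *Let $A$ and $A'$ be graphs with successor relations, and let $h$ and $h'$ assign heights from $\{0,\dots,r\}$ to their vertices. Suppose the following.*

1. *There is a common subset $O$ of $A$ and $A'$ containing every vertex of height at least $2$ of either structure. Both structures induce the same substructure on $O$, and $|h-h'|\le1$ on $O$.*
2. *The duplicator has a height-preserving winning strategy in the $q$-round game on the substructures formed by the vertices of height less than $r$.*
3. *If this strategy matches $v\in A$ with $v'\in A'$, and $u\in O$ satisfies $h(u),h'(u)\ge h(v)+3$, then $\chi(u,v)$ in $A$ equals $\chi(u,v')$ in $A'$.*

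*Then $A\equiv_qA'$.*

*Proof.* Each move is either *inner*, answered by the given strategy, or *outer*, answered by the same vertex of $O$. The duplicator maintains numbers $a<b$, initially $0$ and $r$. All inner moves have height at most $a$, and all outer moves have height at least $b$ in both structures.

Suppose the spoiler picks a vertex of height $x$. If $x\le(a+b)/2$, then $x<r$; the move is inner and $a$ becomes $\max(a,x)$. Otherwise, the move is outer and $b$ becomes $\min(b,x-1)$. By induction, $b-a\ge2^{q+3-i}-2\geq 6$ after round $i\le q$. In particular, outer moves do lie in $O$.

Pairs of outer moves are preserved by (1), pairs of inner moves by (2), and mixed pairs by (3). ∎

In both applications, the heights of consecutive vertices differ by at most two. Thus the successor relation can be ignored when checking (3).

## 4. Wide Pieces

Let $X$ be a graph with labeling $\lambda$, and choose a *representative* vertex $a_\ell$ of each label $\ell$. Define a digraph on $X$ with an arc $u\to v$ if $v\ne u$, the vertex $v$ is not a representative, and
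$$\chi(u,v)\ne\chi(a_{\lambda(u)},v).$$
Reachability in digraphs of this kind is used to describe sets of low cut-rank by Bojańczyk et al. [BPP+25]. For a non-representative $v$, put $\beta(v)=(\chi(a_\ell,v))_\ell$. For such $v$ and any $u\neq v$,
$$\text{if there is no arc }u\to v,\text{ then }\chi(u,v)\text{ is determined by }\lambda(u)\text{ and }\beta(v).\tag{4.1}$$

The *ball* $B(z)$ consists of the vertices from which $z$ can be reached along at most $r$ arcs. We call $X$ *$n$-wide* if, for some choice of representatives, it has $n$ pairwise disjoint balls. For fixed $n$, this is an FO property.

The set of $\approx$-classes containing an $n$-wide graph shrinks as $n$ grows. By Lemma 2.1, it is constant from some value $R$ on. We call $X$ *wide* if it is $R$-wide. So, *for every $n$, a wide graph is $\approx$-equivalent to an $n$-wide graph.* Set $c=2r+2$.

**Lemma 4.1.** *Let $X_1,\dots,X_c$ be disjoint pieces of $G$, and let $X'_1,\dots,X'_c$ be disjoint pieces of $G'$. Suppose that all $2c$ pieces are wide and $\approx$-equivalent, and that*
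$$(G,X_1,\dots,X_c)\equiv_{q+1}(G',X'_1,\dots,X'_c).$$
*Then $G\sim G'$.*

*Proof.* Let $D$ and $D'$ be the sets of vertices outside the pieces. The hypothesis gives a winning strategy for the $q$-round game on $D$ and $D'$. Because of the spare round, vertices matched by this strategy have the same edge types to each label class of each piece. Edge types between different pieces are given by the same functions of the labels in $G$ and in $G'$.

Choose an $n$-wide $U\approx X_1$ with $n$ sufficiently large. Regard each ball $B(z)$ as an induced subgraph with unary relations for $\lambda$, $\beta$ and the directed distance to $z$. By the pigeonhole principle, there is a set $Q$ of at least $|V(G)|+|V(G')|+q$ vertices whose balls are disjoint, contain no representative, and are pairwise $\equiv_q$-equivalent. Replace all $2c$ pieces by copies of $U$, which does not affect $\varphi$. Write $u^j$ for the vertex $u\in U$ in the $j$-th copy.

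*The successor relations.* Enumerate $U$ as $u_1,u_2,\dots$ and form the list
$$u_1^1,u_1^2,\dots,u_1^c,\;u_2^1,u_2^2,\dots,u_2^c,\;\dots$$
Choose injections $\iota:D\to Q$ and $\iota':D'\to Q$. In the first graph, insert each $x\in D$ between $\iota(x)^{r+1}$ and $\iota(x)^{r+2}$. In the second graph, do the same with $D'$ and $\iota'$.

*The heights.* Let $\delta(u)$ be the directed distance from $u$ to $Q$, possibly infinite. Let $\varepsilon(j)$ be the distance from $j$ to $\{r+1,r+2\}$. The vertices of $D$ and $D'$ get height $0$, and $u^j$ gets height
$$\min\{r,\max\{\delta(u),\varepsilon(j)\}\}.$$
Since $\varepsilon(1)=\varepsilon(c)=r$, the heights of consecutive vertices differ by at most one. Condition (1) of Lemma 3.1 holds with $O$ the set of vertices of positive height.

*The strategy.* A vertex of height less than $r$ is either in $D\cup D'$ or of the form $u^j$ with $u\in B(z)$ for a unique $z\in Q$. The duplicator maintains a partial bijection of $Q$ as follows.

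- A move at $x\in D$, or in a copy of $B(\iota(x))$, counts as the move $x$ in the game on $D$ and $D'$. If the reply there is $x'$, then $\iota(x)$ is paired with $\iota'(x')$.
- A newly visited center outside $\iota(D)$ is paired with a fresh center outside $\iota'(D')$.

The move $x$ is answered by $x'$. A move $u^j$ is answered in the $j$-th copy, using a winning strategy for the two paired balls, with one game per pair shared by all copies. Moves in the second graph are treated symmetrically.

This strategy preserves heights. It also preserves edge types:

- those involving $D$, by the choice of the game on $D$ and $D'$;
- those between different copies, because labels are preserved;
- those within one copy of one ball, by the game on that ball;
- those between different balls in one copy, by (4.1), since an arc $u\to v$ with $v\in B(z)$ and $\delta(v)<r$ forces $u\in B(z)$.

Below height $r$, the successor pairs are the pairs $(u^j,u^{j+1})$, except that $(\iota(x)^{r+1},\iota(x)^{r+2})$ is subdivided by $x$. These are preserved too, so (2) holds.

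For (3), the first two items above leave only the case of vertices $w^j$ and $v^j$ in the same copy. If the height of $w^j$ exceeds that of $v^j$ by at least three, then $\delta(w)\ge\delta(v)+3$. So there is no arc $w\to v$. The vertex $v'$ matched with $v$ has the same values of $\delta$ and $\beta$, and (4.1) gives $\chi(w,v)=\chi(w,v')$. Lemma 3.1 completes the proof. ∎

Pieces that are not wide turn out to be definable.

**Lemma 4.2.** *There is a bounded $d_0\geq1$ with the following property. If $G$ has a decomposition of width at most $k$, then every canonically labeled piece $X$ of $G$ that has width at most $k_1$ and is not wide is $d_0$-definable.*

*Proof.* Fix representatives in $X$. We first find a bounded set of *seeds* in $X$ that meets every ball.

For a node $t$ of the decomposition, put $X_t=X\cap V_t$. Partition $X_t$ according to the $V_t$-twin class, $\lambda$ and $\beta$, with each representative in a class of its own. There are at most $\kappa=kk_1|\Gamma|^{k_1}+k_1$ classes. Vertices in one class have the same in-neighbors and out-neighbors in $X\setminus X_t$.

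While some ball has no seed, choose a lowest node $t$ such that $X_t$ contains a ball without a seed, and record this ball. If $t$ is a leaf, make it a seed. Otherwise, for each child $t'$ of $t$ and each class of $X_{t'}$, add the following seeds: one vertex of the class, and one in-neighbor of the class in $X\setminus X_{t'}$ if there is one.

After this step, every ball meeting $X_t$ has a seed. This is clear if $t$ is a leaf. Otherwise, let $B(z)$ be a previously seedless ball that meets $X_{t'}$ for a child $t'$. By the choice of $t$, it also meets $X\setminus X_{t'}$. Hence some path of length at most $r$ to $z$ has an arc $u\to v$ entering or leaving $X_{t'}$. In either case, a new seed has an arc to $v$, and this seed lies in $B(z)$.

The recorded balls are therefore disjoint. So there are fewer than $R$ steps and at most $4\kappa R$ seeds.

As parameters, take the seeds, the representatives, and, for every two representatives, a vertex outside $X$ that distinguishes them. Such a vertex exists because the labeling is canonical. The edges from $u\in X$ to these last parameters determine $\lambda(u)$. Thus there is a quantifier-free formula $\psi(u,v)$ that, for $u\in X$ and any $v\in V(G)$, states the condition defining an arc $u\to v$. This condition fails for $v\notin X$, since $u$ and $a_{\lambda(u)}$ are $X$-twins. Consequently, $X$ is exactly the set of vertices reachable from a seed in at most $r$ steps of $\psi$. ∎

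## 5. Repeated Pieces

In this section, we show how to replace a piece when many similar pieces are present. Set $m=2r+5$. A *rack* is a sequence of disjoint pieces $Y_1,\dots,Y_m$ with a common label set that has two properties.

- For $u\in Y_i$ and $v\in Y_j$ with $i<j$, the type $\chi(u,v)$ depends only on the two labels and on whether $j=i+1$.
- For $w$ outside the rack and $v\in Y_j$ with $1<j<m$, the type $\chi(w,v)$ depends only on $w$ and the label of $v$.

A rack remains a rack if we replace one of its members, or a piece disjoint from it.

**Lemma 5.1.** *Let $U_1$ and $U_2$ be labeled graphs with pieces $X_1$ and $X_2$ such that $(U_1,X_1)\equiv_q(U_2,X_2)$. Suppose that $G$ has a rack whose odd members are copies of $U_1$ and whose even members are copies of $U_2$. If a piece $X\cong X_1$ of $G$ is disjoint from the rack, then $G\sim G[X:=X_2]$.*

*Proof.* Let $G'=G[X:=X_2]$, and let $X'$ be the new piece. List $G-X$ as follows. First, for each vertex of $U_1$ in turn, list its copies in $Y_1,Y_3,\dots,Y_m$. Next, for each vertex of $U_2$ in turn, list its copies in $Y_2,Y_4,\dots,Y_{m-1}$. Finally, list the remaining vertices in a fixed order.

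Put $i=r+3$, which is odd. In $G$, insert each vertex of $X$ right after its copy in $Y_i$. In $G'$, insert each vertex of $X'$ right after its copy in $Y_{i+1}$.

The vertices of $X$ and $X'$ get height $0$. Those of $Y_j$ get height $\min\{r,|j-i|\}$ in $G$ and $\min\{r,|j-i-1|\}$ in $G'$. All other vertices get height $r$. The members $Y_1,Y_2,Y_{m-1},Y_m$ have height $r$ in both graphs, so the heights of consecutive vertices differ by at most two. Condition (1) of Lemma 3.1 holds with $O=V(G)\setminus(X\cup Y_i\cup Y_{i+1})$.

The vertices of height less than $r$ are those of $X,Y_4,\dots,Y_{2r+2}$ in $G$, and those of $X',Y_5,\dots,Y_{2r+3}$ in $G'$. The duplicator matches $X$ with $X'$, and $Y_j$ in $G$ with $Y_{j+1}$ in $G'$. She uses two independent games on $(U_1,X_1)$ and $(U_2,X_2)$: one for $X$ and all odd $j$, and the other for all even $j$.

These games preserve edge types within a piece. Edge types between pieces are preserved by the two properties of a rack. In $G$, the successor pairs below height $r$ join the copies of one vertex in $Y_j$ and $Y_{j+2}$. Such a pair is subdivided exactly when $j=i$ and the vertex lies in $X_1$. The same holds in $G'$ with $i+1$ and $X_2$. Hence (2) holds.

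It remains to check (3). If $v\in X$, then $v$ and $v'$ have the same label, and so the same edges to $O$. Now let $v\in Y_j$ and $v'\in Y_{j+1}$. If $u$ is outside the rack, the second property of a rack applies. If $u\in Y_{j'}$, the height condition implies that either $j'\le j-3$ or $j'\ge j+4$, and the first property applies. ∎

Lemma 5.1 requires copies of the new piece $X_2$ to be present already. We remove this requirement by assembling the new piece along its decomposition.

Say that a labeled graph $Z_0$ *covers* a labeled graph $Z$ if $Z$ has a decomposition of width at most $K$ such that, with each $V_t$ canonically labeled in $Z$, the following hold.

- For each leaf $t$, there is a piece $X$ of $Z_0$ with $(Z_0,X)\equiv_q(Z,V_t)$.
- For each node $t$ with children $t_1,t_2$, there are pieces of $Z_0$ with $(Z_0,X,X_1,X_2)\equiv_q(Z,V_t,V_{t_1},V_{t_2})$.

The pieces chosen for different nodes need not be compatible. A *$Y$-rack* is a rack all of whose members are copies of $Y$.

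**Lemma 5.2.** *Let $Z_0$ be a piece of a labeled graph $Y$, and suppose that $Z_0$ covers $Z$. If $G$ has $N$ disjoint $Y$-racks and a piece $X\cong Z_0$ disjoint from them, then $G\sim G[X:=Z]$.*

*Proof.* Call a labeled graph $Z'$ with the label set of $Z_0$ *$i$-good* if $G\sim G[X:=Z']$ for every graph $G$ with $i$ disjoint $Y$-racks and every piece $X\cong Z_0$ disjoint from them.

**Claim 5.3.** *If $Z_1$ and $Z_2$ are $i$-good and have pieces with $(Z_1,X_1)\equiv_q(Z_2,X_2)$, then $Z_1[X_1:=X_2]$ is $(i+1)$-good.*

Consider a graph with $i+1$ disjoint $Y$-racks and a further piece $X\cong Z_0$. Replace $X$ by $Z_1$. In the last rack, replace the copy of $Z_0$ in each odd member by $Z_1$, and in each even member by $Z_2$. The first $i$ racks stay intact, so none of these steps affects $\varphi$.

The last rack now alternates between $U_1=Y[Z_0:=Z_1]$ and $U_2=Y[Z_0:=Z_2]$, and $(U_1,X_1)\equiv_q(U_2,X_2)$ by (F1). By Lemma 5.1, we may replace $X_1$ by $X_2$ in the copy of $Z_1$ that took the place of $X$. Finally, we restore the last rack, again using $i$-goodness. This proves the claim.

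The $i$-good graphs form a union of $\approx$-classes that contains $Z_0$ and does not shrink as $i$ grows. Hence, for some $i<N$, the $i$-good and the $(i+1)$-good graphs coincide. Call them *good*. They are closed under the operation of Claim 5.3, and it suffices to show that $Z$ is good.

We prove the following by induction on the nodes $t$ of the decomposition of $Z$:

> There is a good graph $Z_t$ that has a copy of $V_t$ as a piece and satisfies $(Z_t,V_t)\equiv_q(Z,V_t)$.

For a leaf, take $Z_t=Z_0$. Let $t$ have children $t_1,t_2$, and take pieces $X,X_1,X_2$ of $Z_0$ as in the definition of covering. Then $X$ is the disjoint union of $X_1$ and $X_2$. Since
$$(Z_0,X_1)\equiv_q(Z,V_{t_1})\equiv_q(Z_{t_1},V_{t_1}),$$
the graph $Z_0[X_1:=V_{t_1}]$ is good. By (F1) and (F2), this replacement does not change the $\equiv_q$-class of the graph with its three marked pieces. So we may likewise replace $X_2$ by $V_{t_2}$, obtaining a good graph $Z_t$ in the same class.

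The edges between $X_1$ and $X_2$, and the labeling of $X$, are determined by the labels of $X_1$ and $X_2$ in the same way as in $Z$. Thus $X$ has become a copy of $V_t$, which completes the induction.

At the root, the marked piece is all of $Z_t$, and it determines the labeling of $Z_t$ as in $Z$. Hence $Z_t\cong Z$. ∎

Racks can be obtained from a less regular configuration. A *comb of length $n$* consists of sets $W_0\subseteq\dots\subseteq W_n$ of width at most $k$, together with pieces $Z_i\subseteq W_i\setminus W_{i-1}$, called its *teeth*.

**Proposition 5.4.** *There is a bounded $n_0$ with the following property. Suppose that $G$ has a comb of length $n_0$ and a piece $X$ disjoint from $W_{n_0}\setminus W_0$. If every tooth covers both $X$ and a labeled graph $X'$, then $G\sim G[X:=X']$.*

*Proof.* Let $\lambda_i$ be a canonical labeling of $W_i$. For $i<j$, there is a map $f_{ij}$ with $\lambda_j=f_{ij}\circ\lambda_i$ on $W_i$. Label each $v\in W_j\setminus W_i$ by the pair $(\lambda_j(v),\pi_v)$, where $\pi_v(\ell)=\chi(u,v)$ for $u\in W_i$ with $\lambda_i(u)=\ell$. There are at most $K$ possible pairs, which we number once and for all. This makes $W_j\setminus W_i$ a piece, and each tooth contained in it is a piece of it.

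Color each pair $i<j$ by $f_{ij}$ and by the $\approx$-class of $W_j\setminus W_i$. If $n_0$ is large enough, Ramsey's theorem gives $mN+1$ indices on which the color is constant. Renumber them $0,\dots,mN$, let $f$ be the common map, and put $Y_j=W_j\setminus W_{j-1}$.

Any $m$ consecutive pieces $Y_{a+1},\dots,Y_{a+m}$ form a rack. Indeed, for $u\in Y_i$ and $v\in Y_j$ with $i<j$,
$$\chi(u,v)=\begin{cases}\pi_v(\lambda_i(u))&\text{if }j=i+1,\\ \pi_v(f(\lambda_i(u)))&\text{otherwise.}\end{cases}$$
Now let $v\in Y_j$ with $a+1<j<a+m$. For $w\in W_a$, we have $\chi(w,v)=\pi_v(f(\lambda_a(w)))$. For $w\notin W_{a+m}$, the type $\chi(w,v)$ is determined by $w$ and $\lambda_{a+m}(v)=f(\lambda_j(v))$.

In both $G$ and $G[X:=X']$, replace every $Y_j$ by a copy of $Y=Y_1$. This does not affect $\varphi$, and it creates $N$ disjoint $Y$-racks. Let $G^*$ be the graph obtained from $G$, and let $Z_0$ be a tooth contained in $Y$. Two applications of Lemma 5.2 give
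$$G^*\sim G^*[X:=Z_0]\sim G^*[X:=X'].\qquad∎$$

## 6. Collapse on Graphs of Bounded Clique-width

Consider a decomposition of $G$ of width at most $k$. A *region* is either the node set of the subtree rooted at a node $t$, or this set minus the subtree rooted at a proper descendant $t'$ of $t$. The node $t$ is its *top*. Its *cell* is $V_t$ or $V_t\setminus V_{t'}$, respectively, with a fixed canonical labeling. A cell has width at most $k_1$: the edges leaving it at a vertex are determined by the $V_t$-twin class of that vertex and by its edges to the classes of $V_{t'}$.

**Lemma 6.1.**

1. *Any family of regions has $M$ pairwise disjoint members, or is met by a set of fewer than $M$ nodes.*
2. *For any set $P$ of nodes, $V(G)$ has a partition into at most $6|P|+3$ parts, each a single vertex or the cell of a region disjoint from $P$, such that $V_t$ is a union of parts for every $t\in P$.*
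3. *Among any $2^n$ disjoint regions, there are $n$ whose cells are the teeth of a comb in which each $W_i$ is of the form $V_t$.*

*Proof.* (1) Repeatedly take a region with a deepest top, select this top, and discard the regions containing it. The regions taken are disjoint.

(2) Add the root to $P$ and close the set under lowest common ancestors, obtaining at most $2|P|+1$ nodes. Deleting these nodes leaves at most twice as many components. At most one deleted node hangs directly below each component, so each component is a region. Take their cells and the deleted leaves.

(3) We show by induction that the comb can be found in any subtree containing the regions. The case $n=0$ is trivial. Otherwise, let $t$ be the lowest common ancestor of the tops, and put $W_n=V_t$. If $t$ is the top of one of the regions, use its cell as the last tooth. The other regions lie in the subtree removed from it, and we apply induction there. If $t$ is not a top, apply induction in a child subtree containing at least half of the regions, and take the last tooth from the other child subtree. ∎

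**Theorem 6.2.** *There is $p$ such that $G\equiv_pH$ implies $G\sim H$ for all graphs $G$ and $H$ with decompositions of width at most $k$.*

*Proof.* We apply (F3) to $G$ and $H$ once in each of two cases, with bounded parameters. Choose $p$ large enough for both applications.

*Case 1: one of the decompositions, say that of $G$, has $2cN$ disjoint regions with wide cells.*

We may take these regions to be inclusion-minimal among regions with wide cells. Let $X_1,\dots,X_{2cN}$ be their cells. Deleting the top of a region with more than one node leaves at most two smaller regions. So each $X_i$ is a single vertex or a union of at most two cells that are not wide. By Lemma 4.2, it is $2d_0$-definable.

Let $s\ge q+1$ be large enough to express wideness. By (F3) and (F2), there are disjoint wide pieces $X'_i$ of $H$ with
$$(G,X_1,\dots,X_{2cN})\equiv_s(H,X'_1,\dots,X'_{2cN}).$$
Choose a set $I$ of $c$ indices among the first $cN$ for which the pieces $X_i$ are $\approx$-equivalent. Choose a set $J$ of $c$ indices among the last $cN$ for which the pieces $X'_j$ are $\approx$-equivalent.

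Obtain $H^*$ from $H$ by replacing $X'_i$ with $X_i$ for all $i\in I$. By (F1), the graphs $G$, $H^*$ and $H$, with their $2cN$ pieces marked, are $\equiv_s$-equivalent. Lemma 4.1 applied to the pieces indexed by $I$ gives $G\sim H^*$. Applied to those indexed by $J$, it gives $H^*\sim H$.

*Case 2: neither decomposition has $2cN$ disjoint regions with wide cells.*

By Lemma 6.1(1), each decomposition has a set $P_0$ of fewer than $2cN$ nodes that meets all regions with wide cells. For any node $t$, apply Lemma 6.1(2) to $P_0\cup\{t\}$. It shows that $V_t$ is a union of boundedly many single vertices and cells that are not wide. By Lemma 4.2, there is a bounded $d$ such that all sets $V_t$, and hence all cells, are $d$-definable, in $G$ and in $H$ respectively.

**Claim 6.3.** *There is a bounded $s\ge q$ such that, if $Z$ is a piece of $G$ or $H$ with at most $k_1$ labels, then every labeled graph $Z_0\equiv_sZ$ covers $Z$.*

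The non-empty sets $V_t\cap Z$ form a decomposition of $Z$ of width at most $kk_1=K$. By (F4), they are $d$-definable in $Z$. The claim follows from (F3), applied to at most three of them at a time, and (F2).

Call the $\equiv_s$-class of a cell its *type*. There are boundedly many types. For each type, parts (1) and (3) of Lemma 6.1 give one of the following:

- a set of fewer than $2^{2n_0+1}$ nodes that meets every region of $G$ whose cell has this type;
- a comb of length $2n_0+1$ in $G$ whose teeth are cells of this type.

Let $P$ consist of the nodes from the first alternative, and of the nodes defining the sets $W_i$ and the teeth in the second. Then $P$ has bounded size. Lemma 6.1(2) partitions $V(G)$ into boundedly many cells $X_1,\dots,X_g$. The type of each part with more than one vertex has a comb, because the region of that part avoids $P$. Moreover, every tooth and every set $W_i$ of the chosen combs is a union of parts.

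By (F3) and (F2), there is a partition of $H$ into pieces with
$$(G,X_1,\dots,X_g)\equiv_s(H,X'_1,\dots,X'_g).$$
Let $G_0=G$ and $G_j=G_{j-1}[X_j:=X'_j]$. Edges between different parts are determined by labels in the same way in $G$ and $H$, so $G_g\cong H$. It remains to show that $G_{j-1}\sim G_j$.

If $X_j$ is a single vertex, the two graphs are isomorphic. Otherwise, consider the comb chosen for the type of $X_j$. Its sets $W_i$ and its teeth are unions of parts, and their canonical labelings are constant on the label classes of those parts. They therefore carry over to a comb in $G_{j-1}$. By (F1), the teeth of this comb are still $\equiv_s$-equivalent to $X_j$ and to $X'_j$. By Claim 6.3, they cover both.

The part $X_j$ meets at most one of the $2n_0+1$ sets $W_i\setminus W_{i-1}$. So it avoids either the first $n_0$ or the last $n_0$ of them. Proposition 5.4 now gives $G_{j-1}\sim G_j$. ∎

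*Proof of Theorem 1.1.* Take $p$ from Theorem 6.2. Consider the finitely many $\equiv_p$-classes that contain a model of $\varphi$ of clique-width at most $k$. The disjunction of the sentences defining these classes is the required sentence. ∎

The number $R$ was obtained by a stabilization argument, so we do not claim that this sentence can be computed from $\varphi$ and $k$.

Bounded tree-width implies bounded clique-width [CO00]. Thus we obtain the answer to the successor-invariant part of the question from [Gra21].

**Corollary 6.4.** *Successor-invariant FO and FO have the same expressive power on every class of graphs of bounded tree-width.*

Rooted trees with the ancestor relation also have bounded clique-width. Potthoff [Pot94] (see also [Sch13]) considered such trees in which every inner node has two children. He showed that the property that all leaves have even depth is definable in order-invariant FO but not in FO. Theorem 1.1 therefore yields the following.

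**Corollary 6.5.** *On finite trees with the ancestor relation, successor-invariant FO has the same expressive power as FO and is strictly weaker than order-invariant FO.*
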